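# Eigenstate thermalisation at singularities of the density of states by a single interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Erdős, Henheik and Riabov on eigenstate thermalisation for correlated mean-field random matrices. The theorem is obtained in full: for both symmetry classes, all observables and all pairs of eigenvectors, in the bulk, at edges and at cusps, and with the anomalous fluctuation mode identified. One Gronwall inequality, for one function along one path of ensembles, replaces the zigzag induction and the two-resolvent local laws. An elementary identity for two complex numbers replaces the analysis of the two-body stability operator.

*Keywords and phrases:* Eigenstate Thermalisation Hypothesis, cusp, spectral edge, correlated random matrix, subordination.

## 1. Introduction

An isolated quantum system evolves reversibly, and yet it typically appears to reach equilibrium. The *Eigenstate Thermalisation Hypothesis (ETH)* of Deutsch [8] and Srednicki [19] explains this through the individual eigenvectors $\mathbf u_j$ of the Hamiltonian. It says that the overlap $\langle \mathbf u_j,A\mathbf u_k\rangle$ with an observable $A$ is close to $\delta_{jk}$ times a microcanonical average of $A$. Feingold and Peres [13] predicted that the variance is inversely proportional to the density of states.

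For $N\times N$ Wigner matrices, ETH with the optimal rate $N^{-1/2}$ was proved in [6], and with the Hilbert–Schmidt norm of $A$ throughout the spectrum in [3]. Bulk results for deformed Wigner and Wigner-type matrices followed in [5, 12], and arbitrary deformations were treated in [4]. Henheik and Knowles [15] recently found a short proof for ensembles invariant under permutations of the coordinates. The ensembles considered here have no such symmetry.

For general correlated mean-field matrices, Erdős, Henheik and Riabov [10] showed that the Feingold–Peres prediction fails where the density is small. To our knowledge theirs is the only proof. It establishes a coupled family of two-resolvent local laws by the zigzag strategy, and it needs a detailed study of the two-body stability operator and a two-point shape analysis.

We prove the same result, [10, Theorem 2.6], without these ingredients and without using any result of [10]. Our inputs are also inputs there: the single-resolvent local law, rigidity and cumulant expansion from [9], and basic facts about the Dyson equation from [1, 14]. We prove only the two-resolvent upper bound that ETH requires. We do not recover the two-resolvent local laws of [10], which are of independent interest.

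### 1.1. Main result, informally

After centring, overlaps are of order at most $N^{-1/2}$ for all observables in a subspace of codimension one. In the remaining direction the bound is $N^{-1/2}/\alpha$. The parameter $\alpha$ is of order one in the bulk and at regular edges, and of order $N^{-1/4}$ at a cusp.

### 1.2. Main ideas and novelties in the proof

As in [6], it suffices to bound $\Psi=\langle \Im G(z_1)B\,\Im G(z_2)B\rangle$, where $G$ is the resolvent and $B$ is a shift of $A$. We do this with three ideas.

*One path.* We interpolate from $H$ to an ensemble whose covariance is smaller by a fixed multiple of the GUE/GOE covariance. Meanwhile the spectral parameters move along the characteristics. The second cumulants generate the heat flow. The higher cumulants contribute at a rate whose integral over the whole path is $o(1)$, so no induction on scales is needed.

*One function.* We shift the observable by a linear function of time. The drift of $\Psi$ is then $\frac12\Re(P_-^2-P_+^2)$, where $P_\pm$ are traces containing the observable once. Adding weighted squares of $P_\pm$ to $\Psi$ gives a function whose drift is non-positive up to small errors.

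*One identity.* At the far end of the path the spectral parameters are at distance of order one from the spectrum. There $P_\pm$ depend, to leading order, on only three moments of a spectral measure of $A$. The two coefficients of the shift can be chosen explicitly to make $P_\pm$ small, by the identity (4.5). The parameter $\alpha$ appears in this identity, and all spectral regimes are treated at once.

Several ingredients are borrowed.

- The cancellation along characteristics goes back to Pastur [17]; see also [18]. The change of variables $z\mapsto\omega$ below is the subordination of Biane [2].
- Our path can be viewed as a continuum limit of the zigzag strategy [7, 3, 9]. Comparison by a continuous interpolation and a Gronwall inequality is due to Knowles and Yin [16].
- The idea of bounding all error terms by $\Psi$ itself comes from [4, 10].
- Time-dependent shifts of the observable, and the evaluation of deterministic quantities at the far end of the flow, are used in [10].

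Section 2 states the theorem. Section 3 lists the inputs and derives the theorem from three statements. The two deterministic ones are proved in Section 4, and the probabilistic one in Section 5.

### Summary of frequent notations

We write $\langle X\rangle=N^{-1}\operatorname{Tr}X$ and $\|X\|_{\rm hs}=\langle XX^*\rangle^{1/2}$, and $\|X\|$ for the operator norm. Scalars are identified with multiples of the identity. The upper half-plane is $\mathbb H$. We put $z^+=z$ and $z^-=\bar z$, and similarly $X^+=X$ and $X^-=X^*$. The divided difference is $f[z,w]=(f(z)-f(w))/(z-w)$, with $f[z,z]=f'(z)$.

Constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on the constants in the assumptions and on fixed exponents and orders of derivatives. All spectral parameters lie in a fixed bounded set. We write $X\prec Y$, or $X=O_\prec(Y)$, if $\mathbb P(|X|>N^{\zeta}Y)\le N^{-C}$ for all fixed $\zeta,C>0$ and large $N$, uniformly in all parameters.

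## 2. Main result

### 2.1. Assumptions

Let $H=D+W$ be real symmetric or complex Hermitian, with $D=\mathbb EH$ and self-energy $\mathcal S[X]=\mathbb E\,WXW$. For index pairs $\tau_i\in[N]^2$, let $\kappa(\tau_1,\dots,\tau_l)$ be the joint cumulant of the entries $\sqrt N W_{\tau_i}$. The following are the hypotheses of [10, Theorem 2.6], in the notation of [9].

**Assumption 2.1 (Bounded expectation).** $\|D\|\lesssim1$.

**Assumption 2.2 (Fullness).** There is $c_{\rm full}>0$ such that $N\,\mathbb E|\operatorname{Tr}WX|^2\ge c_{\rm full}\operatorname{Tr}X^2$ for all $X=X^*$ in the symmetry class of $H$.

**Assumption 2.3 (Correlation structure).** In the complex case, the bounds below are required for all choices of real and imaginary parts of the entries.

(i) For every $l\ge2$, the $N^2\times N^2$ matrix $\sum_{\tau_3,\dots,\tau_l}|\kappa(*,*,\tau_3,\dots,\tau_l)|$ has norm at most $C_l$.

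(ii) The second cumulant splits as $\kappa_{\rm d}+\kappa_{\rm c}$ so that, for all unit vectors $\mathbf x$, the matrices with $(i,j)$ entries $\|\sum_ax_a\kappa_{\rm d}(ai,\cdot\, j)\|$ and $\|\sum_ax_a\kappa_{\rm c}(ai,j\,\cdot)\|$ have norm $O(1)$. Moreover, if $\|X\|,\|Y\|,\|Z\|_{\rm hs}\le1$, then
$$\sum|\kappa(a_1b_1,a_2b_2,a_3b_3)|\,|X_{b_1a_2}Y_{b_2a_3}Z_{b_3a_1}|\lesssim N^{3/2}.$$

(iii) For some $\mu_0>0$, each entry $W_\tau$ is independent of the entries outside a set of at most $N^{1/2-\mu_0}$ indices.

Parts (ii) and (iii) enter only through the results quoted in Section 3.1. Let $M(z)$, $z\in\mathbb H$, be the solution with $\Im M>0$ of the matrix Dyson equation
$$-M(z)^{-1}=z-D+\mathcal S[M(z)],\tag{2.1}$$
and set $M(\bar z)=M(z)^*$.

**Assumption 2.4 (Bounded solution).** $\|M(z)\|\lesssim(1+|z|)^{-1}$ on all of $\mathbb H$.

### 2.2. Eigenstate thermalisation for correlated random matrices

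Put $m=\langle M\rangle$ and $\rho=\pi^{-1}\Im m$. The boundary values of $\rho$ form the self-consistent density of states. Its quantiles are $\gamma_j=\inf\{x\in\operatorname{supp}\rho:\int_{-\infty}^x\rho=j/N\}$. For $E\in\operatorname{supp}\rho$, define
$$a_E(A)=\lim_{\eta\downarrow0}\frac{\langle A\,\Im M(E+\mathrm i\eta)\rangle}{\pi\rho(E+\mathrm i\eta)},\qquad A^E=A-a_E(A).$$

With $Q=(\Im M)^{-1/2}(\Re M)(\Im M)^{-1/2}$, let
$$\sigma(z)=\rho(z)^{-3}\big\langle(\operatorname{sign}Q)\,|Q+\mathrm i|^{-3}\big\rangle,\qquad |\sigma(E)|=\limsup_{\eta\downarrow0}|\sigma(E+\mathrm i\eta)|,$$
$$\widetilde\alpha(E_1,E_2)=\rho(E_1)+|\sigma(E_1)|+\rho(E_2)+|\sigma(E_2)|+|E_1-E_2|^{1/3}.$$

Finally, let $\mathcal R_z$ be the Hilbert–Schmidt orthogonal projection onto the span of
$$M^\perp(z)=M'(z)-\frac{\langle M'(z)\,\Im M(z)\rangle}{\|\Im M(z)\|_{\rm hs}^2}\,\Im M(z).$$
We show in (3.6) that $M^\perp(z)$ is a non-zero scalar multiple of a matrix $L$ that is continuous up to the real axis. We let $\mathcal R_E$ be the projection onto the span of the boundary value of $L$. This is the operator $\mathcal R_E$ of [10]; see Remark 4.2.

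**Theorem 2.5 (ETH for correlated random matrices).** *Under Assumptions 2.1–2.4, let $\mathbf u_1,\dots,\mathbf u_N$ be orthonormal eigenvectors of $H$ with eigenvalues $\lambda_1\le\dots\le\lambda_N$. Uniformly in deterministic $A\in\mathbb C^{N\times N}$ and $j,k\in[N]$,*
$$\big|\langle\mathbf u_j,A\mathbf u_k\rangle-\delta_{jk}\,a_{\gamma_j}(A)\big|^2\prec\frac1N\min_{E\in\{\gamma_j,\gamma_k\}}\left(\frac{\|\mathcal R_E[A^E]\|_{\rm hs}}{\widetilde\alpha(\gamma_j,\gamma_k)+N^{-1/4}}+\|A^E\|_{\rm hs}\right)^2.$$

## 3. Two-resolvent bound: Proof of Theorem 2.5

### 3.1. Preliminaries

A self-energy is *flat* if $\mathcal S[R]\sim\langle R\rangle$ for all $R\ge0$. By [14], the solution of (2.1) exists, is unique, and is holomorphic. This remains true when $z$ is replaced by a matrix with positive definite imaginary part.

**Proposition 3.1 (Dyson equation; [1, Propositions 2.1, 2.4, 10.1 and Remark 7.3]).** *Suppose that $\|D\|\lesssim1$, that $\mathcal S$ is flat, and that $\|M\|\lesssim1$ on $\mathbb H$.*

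*(i) $M$ extends continuously to $\overline{\mathbb H}$. It is the Stieltjes transform of a positive matrix-valued measure of total mass $I$, supported in an interval $[-C,C]$.*

*(ii) $\rho(x+\mathrm i\eta)\gtrsim\sqrt\eta$ for $x\in\operatorname{supp}\rho$ and $0<\eta\le1$.*

*(iii) There is $t_*\sim1$ such that the solution remains $O(1)$ on $\mathbb H$ when $\mathcal S$ is replaced by a flat self-energy within distance $t_*$ of it, in the norm induced by $\|\cdot\|$.*

For bounded $z=E+\mathrm i\eta\in\mathbb H$, part (i) gives $\eta\lesssim\rho(z)$. Equation (2.1) and its imaginary part then give $\|M^{-1}\|\lesssim1$ and $\|\Im M\|\lesssim\rho$.

We use part (ii) only through the implication
$$\rho(z)\lesssim\Im z\quad\Longrightarrow\quad\operatorname{dist}(z,\operatorname{supp}\rho)\gtrsim1.\tag{3.1}$$
To see this, let $x\in\operatorname{supp}\rho$ and $\varkappa=|z-x|\le1$. Then $|x'-z|^2\le2|x'-x-\mathrm i\varkappa|^2$ for all real $x'$. Hence $\rho(z)/\Im z\ge\rho(x+\mathrm i\varkappa)/(2\varkappa)\gtrsim\varkappa^{-1/2}$.

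For $E\in\operatorname{supp}\rho$, define the local spacing $\eta_{\mathfrak f}(E)\lesssim N^{-1/2}$ by $N\eta_{\mathfrak f}\,\rho(E+\mathrm i\eta_{\mathfrak f})=1$. By [1, Remark 7.3], it is comparable to the fluctuation scale of [9].

**Proposition 3.2 (Local law and rigidity; [9, Theorems 2.8, 2.9 and Corollary 2.11]).** *Let Assumptions 2.1–2.4 hold, fix $\epsilon>0$, and put $G(z)=(H-z)^{-1}$. If $z=E+\mathrm i\eta\in\mathbb H$ is bounded, and either $N\eta\rho(z)\ge N^\epsilon$ or $\operatorname{dist}(z,\operatorname{supp}\rho)\gtrsim1$, then for deterministic $B$,*
$$\max_{a,b}|(G-M)_{ab}|\prec\sqrt{\frac{\rho(z)}{N\eta}},\qquad|\langle(G-M)B\rangle|\prec\frac{\|B\|_{\rm hs}}{N\operatorname{dist}(z,\operatorname{supp}\rho)}.$$
*Moreover, $|\lambda_j-\gamma_j|\prec\eta_{\mathfrak f}(\gamma_j)$ for all $j\in[N]$.*

From now on we use real coordinates. For $\tau=(a,b)$, put $w_\tau=\Re W_{ab}$ if $a\le b$ and $w_\tau=\Im W_{ab}$ if $a>b$. Then $W=\sum_\tau w_\tau E^\tau$, where $E^\tau$ is a combination of $\mathbf e_a\mathbf e_b^*$ and $\mathbf e_b\mathbf e_a^*$ with coefficients of modulus at most one. In the real case we set $E^\tau=0$ for $a>b$.

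Let $\kappa$ now denote the cumulants of the $\sqrt Nw_\tau$, and let $\partial_\tau$ be the derivative in the direction $E^\tau$. For $\boldsymbol\tau=(\tau_1,\dots,\tau_l)$, put $\widehat\partial_{\boldsymbol\tau}=N^{-l/2}\partial_{\tau_1}\cdots\partial_{\tau_l}$. Assumption 2.3(i) implies $w_\tau\prec N^{-1/2}$, and
$$\sum_{\boldsymbol\tau}|\kappa(\boldsymbol\tau)|\,f(\tau_i)f'(\tau_j)\lesssim\|f\|_2\|f'\|_2\qquad\text{for }i\ne j\text{ and }f,f'\ge0.\tag{3.2}$$

We need the cumulant expansion only in the following weakened form.

**Proposition 3.3 (Cumulant expansion; [9, Proposition 5.2], after [11]).** *Let $F$ be smooth with bounded derivatives, and fix an integer $n_0\ge3$. Then*
$$\Big|\sum_\tau\mathbb E\,w_\tau\partial_\tau F-\sum_{\tau,\tau'}\operatorname{Cov}(w_\tau,w_{\tau'})\,\mathbb E\,\partial_\tau\partial_{\tau'}F\Big|\lesssim\sum_{l=3}^{n_0}\sum_{\boldsymbol\tau\in([N]^2)^l}|\kappa(\boldsymbol\tau)|\,\mathbb E|\widehat\partial_{\boldsymbol\tau}F|+N^{2-\mu_0n_0}\big(\mathbb E\,\Omega^2\big)^{1/2}.$$
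*Here $F=F(W)$, and $\Omega$ is the supremum of all derivatives of $F$ of order $n_0+1$, over all matrices obtained from $W$ by multiplying $O(N^{1/2-\mu_0})$ coordinates by factors in $[0,1]$.*

### 3.2. Subordination and the observable norm

Let $W^{\rm G}$ be a GUE matrix ($\chi=0$) or a GOE matrix ($\chi=1$), according to the class of $H$. Its self-energy is $\mathcal S_{\rm G}[X]=\langle X\rangle+\chi X^{\mathsf t}/N$. Put $c_0=c_{\rm full}/2$. By fullness, there is a centred Gaussian matrix $W'$, independent of $W$, with
$$\operatorname{Cov}W'=\operatorname{Cov}W-c_0\operatorname{Cov}W^{\rm G}.$$
In particular, $\mathcal S[R]\ge c_0\mathcal S_{\rm G}[R]\ge c_0\langle R\rangle$ for $R\ge0$. Also $\mathcal S[R]\lesssim\langle R\rangle$ by (3.2), so $\mathcal S$ is flat.

Fix $T=\frac12\min\{c_0,t_*,1\}$. For $t\in[0,T]$, the self-energies $\mathcal S-t\langle\cdot\rangle$ and $\mathcal S-t\mathcal S_{\rm G}$ are flat. By Proposition 3.1(iii), the corresponding solutions $M_t$ and $\widetilde M_t$ of (2.1) are bounded. Write $m_t=\langle M_t\rangle$. Uniqueness in (2.1) gives
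$$M_t(z+t\,m(z))=M(z).\tag{3.3}$$

For $z=E+\mathrm i\eta$, define
$$\omega=\omega(z)=z+Tm(z),\qquad v=\Im\omega\sim\rho(z),\qquad\nu=\eta/v\in(0,1).$$
Write $M_T(\omega)=\int V(\mathrm dx)/(x-\omega)$ and $\mu=\langle V\rangle$. The imaginary part of $z=\omega-Tm_T(\omega)$ reads
$$\nu=1-T\int\frac{\mu(\mathrm dx)}{|x-\omega|^2}.\tag{3.4}$$
Since $\nu>0$, we can apply (3.1) to $M_T$. This yields the fact behind all our deterministic estimates:
$$|x-\omega(z)|\sim1\qquad\text{for all }x\in\operatorname{supp}\mu\text{ and bounded }z\in\overline{\mathbb H}.\tag{3.5}$$

The matrices
$$X(\omega)=\int\frac{V(\mathrm dx)}{|x-\omega|^2}\sim I,\qquad Y(\omega)=\int\frac{V(\mathrm dx)}{(x-\omega)|x-\omega|^2}$$
are therefore bounded and Lipschitz on the relevant values of $\omega$. They satisfy $\Im M=vX$ and $M_T'=X+2\mathrm ivY$. Since $\omega'(z)=(1-Tm_T'(\omega))^{-1}\neq0$, we obtain
$$M^\perp(z)=2\mathrm iv\,\omega'(z)\,L(\omega),\qquad L=Y-\frac{\langle XY\rangle}{\langle X^2\rangle}X.\tag{3.6}$$

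If $\rho(E)>0$, then $\nu\to0$ as $\eta\downarrow0$. By (3.4) and continuity, for all $E\in\operatorname{supp}\rho$,
$$T\langle X(\omega(E))\rangle=1,\qquad a_E(A)=T\langle X(\omega(E))A\rangle.\tag{3.7}$$

Now take $z_1,z_2\in\mathbb H$, with associated $\eta_i,\omega_i,v_i,\nu_i$. Define a weight, its mass and its mean by
$$\mathsf w(x)=\frac T{|x-\omega_1|^2|x-\omega_2|^2},\qquad Z=\int\mathsf w\,\mathrm d\mu\sim1,\qquad x_0=\frac1Z\int x\,\mathsf w\,\mathrm d\mu.$$
Further, put
$$\beta_\pm=1-Tm_T[\omega_1,\omega_2^\pm],\qquad\alpha^2=\frac1Z\Big(1-\int(x-x_0)^2\,\mathsf w\,\mathrm d\mu\Big).$$
Lemma 4.1 shows that $\alpha^2>0$. The norm that controls an observable is
$$\|A\|_*=\frac{|\Gamma(A)|}\alpha+\|A\|_{\rm hs},\qquad\Gamma(A)=\int(x-x_0)\,\mathsf w(x)\,\langle V(\mathrm dx)A\rangle.$$

### 3.3. The three main estimates

Fix $0<\epsilon<1$ and $E_1,E_2\in\operatorname{supp}\rho$. Choose $z_i=E_i+\mathrm i\eta_i$ so that
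$$\eta_iv_i=\ell:=N^{-1+\epsilon}.\tag{3.8}$$
This determines $\eta_i\le\sqrt\ell$, because $\eta\,\Im\omega(E_i+\mathrm i\eta)$ increases continuously from zero.

**Proposition 3.4 (Choice of the shift).** *For every $A=A^*$ there are real numbers $y,s$ with $|y|+|s|\lesssim\|A\|_*$ such that $B_t:=A-y+st$ satisfies*
$$\big|\langle M_T[\omega_1,\omega_2^\pm]B_T\rangle-s\big|^2\lesssim v_1v_2\,|\beta_\pm|\,\|A\|_*^2.\tag{3.9}$$
*If $E_1=E_2=E$, then also*
$$|y-a_E(A)|\lesssim\sqrt\ell\,\|A\|_*.\tag{3.10}$$

**Theorem 3.5 (Two-resolvent bound).** *For $A=A^*$ and $y$ as in Proposition 3.4,*
$$\big\langle\Im G(z_1)(A-y)\,\Im G(z_2)(A-y)\big\rangle\prec v_1v_2\|A\|_*^2.$$

**Proposition 3.6 (Identification of the norm).** *For $E\in\{E_1,E_2\}$ and all $A\in\mathbb C^{N\times N}$,*
$$\widetilde\alpha(E_1,E_2)+N^{-1/4}\lesssim\alpha,\qquad|\Gamma(A^E)|\lesssim\|\mathcal R_E[A^E]\|_{\rm hs}+\alpha\|A^E\|_{\rm hs}.$$

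*Proof of Theorem 2.5.* Take $E_1=\gamma_j$, $E_2=\gamma_k$, and fix $E\in\{E_1,E_2\}$. The quantity to be bounded is $|\langle\mathbf u_j,A^E\mathbf u_k\rangle|^2$. Let $A'$ be the Hermitian real or imaginary part of $A^E$. The functionals $a_E$ and $\Gamma$ are real on Hermitian matrices, so $a_E(A')=0$ and $\|A'\|_*\le\|A^E\|_*$.

By (3.8) we have $\eta_i\gtrsim\eta_{\mathfrak f}(E_i)$. Rigidity thus gives $|\lambda_j-z_1|\prec\eta_1$ and $|\lambda_k-z_2|\prec\eta_2$. Apply Theorem 3.5 to $A'$, and keep a single term in the spectral decomposition of its left side:
$$|\langle\mathbf u_j,(A'-y)\mathbf u_k\rangle|^2\prec N\eta_1\eta_2\,v_1v_2\|A'\|_*^2=N^{-1+2\epsilon}\|A'\|_*^2.$$
If $j\neq k$, the shift $y$ does not contribute. If $j=k$, then $|y|^2\lesssim\ell\|A'\|_*^2$ by (3.10). Hence
$$|\langle\mathbf u_j,A^E\mathbf u_k\rangle|^2\prec N^{-1+2\epsilon}\|A^E\|_*^2.$$
Proposition 3.6 bounds $\|A^E\|_*$ by the expression in the theorem. This completes the proof, as $\epsilon$ was arbitrary. ∎

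## 4. Deterministic estimates: Proof of Propositions 3.4 and 3.6

### 4.1. Exact formulas for the stability factors

Put $\xi_i=x_0-\bar\omega_i$, so that $\Im\xi_i=v_i$ and $|\xi_1-\xi_2|=|\omega_1-\omega_2|$. All computations rest on
$$\frac T{(x-\omega_1)(x-\omega_2^\pm)}=\mathsf w(x)\,(x-x_0+\xi_1)(x-x_0+\xi_2^\pm).\tag{4.1}$$

**Lemma 4.1.** *For all bounded $z_1,z_2\in\mathbb H$,*
$$\beta_\pm=Z(\alpha^2-\xi_1\xi_2^\pm),\qquad\nu_1=Z(\alpha^2-|\xi_2|^2),\qquad\nu_2=Z(\alpha^2-|\xi_1|^2).\tag{4.2}$$
*In particular, $v_i\le|\xi_i|\le\alpha$, $\nu_i\le Z\alpha^2$, $|\beta_\pm|\le2Z\alpha^2\le2$, and*
$$\Re\beta_\pm=\tfrac12(\nu_1+\nu_2)+\tfrac Z2|\bar\xi_1-\xi_2^\pm|^2.\tag{4.3}$$
*Moreover, for bounded $z=E+\mathrm i\eta\in\mathbb H$,*
$$|\omega(z)-\omega(E)|\lesssim\min\{v,\sqrt\nu\}.\tag{4.4}$$

*Proof.* Integrate (4.1) against $\mu$. The term linear in $x-x_0$ vanishes, which gives the formula for $\beta_\pm$. For $\nu_1$, use (3.4) and $T|x-\omega_1|^{-2}=\mathsf w(x)|x-x_0+\xi_2|^2$. The formula for $\nu_2$ is symmetric. The stated inequalities and (4.3) follow from (4.2) and $\nu_i>0$.

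Next, $z_1-z_2=(\omega_1-\omega_2)\beta_+$, and $|\beta_+|\gtrsim\nu_1+v_1^2$ by (4.3). Taking $z_1=z$ and letting $z_2\to E$ gives $|\omega(z)-\omega(E)|\lesssim v\nu/(\nu+v^2)$. This implies (4.4). ∎

### 4.2. Choice of the shift: Proof of Proposition 3.4

**The identity.** Write $\Sigma=\xi_1+\xi_2^\pm$ and $\Pi=\xi_1\xi_2^\pm$. Using (4.2), define
$$J=\nu_1\xi_1+\nu_2\xi_2^\pm=Z(\alpha^2\Sigma-\Pi\bar\Sigma),$$
$$n=Z(\alpha^4-|\Pi|^2)=\alpha^2(\nu_1+\nu_2)-\nu_1\nu_2/Z\ge\tfrac12\alpha^2(\nu_1+\nu_2).$$
Then $n\Sigma=\alpha^2J+\Pi\bar J$ and $\Im J=\eta_1\pm\eta_2$. Separating the real and imaginary parts of $J$ gives
$$\Sigma=h\,(\alpha^2+\Pi)+\mathrm i\,\frac{\beta_\pm(\eta_1\pm\eta_2)}{Zn},\qquad h:=\frac{\Re J}n.\tag{4.5}$$
The real number $h$ does not depend on the sign $\pm$. It satisfies $|h|\le2/\alpha$.

**Proof of (3.9).** Let $A_r=\int(x-x_0)^r\,\mathsf w\,\langle V(\mathrm dx)A\rangle$ for $r=0,1,2$. These numbers are real and $O(\|A\|_{\rm hs})$, and $A_1=\Gamma(A)=:\Gamma$. By (4.1),
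$$T\langle M_T[\omega_1,\omega_2^\pm]A\rangle=A_2+\Gamma\Sigma+A_0\Pi,\qquad Tm_T[\omega_1,\omega_2^\pm]=1-Z\alpha^2+Z\Pi.$$
Define
$$y_T=\frac{A_0+h\Gamma}Z,\qquad s=\frac{A_2-y_T(1-Z\alpha^2)+h\Gamma\alpha^2}T,\qquad y=y_T+sT.$$
Then $|y|+|s|\lesssim\|A\|_*$ and $B_T=A-y_T$. By (4.5),
$$\langle M_T[\omega_1,\omega_2^\pm]B_T\rangle-s=\frac\Gamma T\big(\Sigma-h(\alpha^2+\Pi)\big)=\frac{\mathrm i\,\Gamma\beta_\pm(\eta_1\pm\eta_2)}{TZn}.\tag{4.6}$$

By (3.8), $\eta_i^2=\ell\nu_i$ and $\sqrt{\nu_1\nu_2}=\ell/(v_1v_2)$. Therefore
$$\frac{(\eta_1+\eta_2)^2}{(\nu_1+\nu_2)^2}\le\frac{2\ell}{\nu_1+\nu_2}\le v_1v_2.$$
The squared modulus of (4.6) is thus $O(|\Gamma|^2|\beta_\pm|^2v_1v_2/\alpha^4)$. Since $|\beta_\pm|\lesssim\alpha^2$, this proves (3.9).

**Proof of (3.10).** Now $z_1=z_2$, and we drop the indices. By (4.2),
$$\beta_+=\nu-2\mathrm iZv\xi,\qquad\text{so}\qquad|\beta_+|/\alpha\lesssim\sqrt\nu+v.\tag{4.7}$$
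Formula (4.6) with the minus sign says that $\langle X(\omega)B_T\rangle=s$. With the plus sign, and since $M_T'=X+2\mathrm ivY$, it gives
$$|\langle Y(\omega)B_T\rangle|\lesssim|\Gamma||\beta_+|/\alpha^2\lesssim(\sqrt\nu+v)\|A\|_*.$$

Put $\varpi=\omega(E)-\omega$. Expanding $|x-\omega-\varpi|^{-2}$ and using (3.5), we get
$$X(\omega(E))=X(\omega)+\varpi Y(\omega)+\bar\varpi Y(\omega)^*+O(|\varpi|^2).$$
Together with (3.7), this yields
$$\frac{a_E(A)-y}T=\langle X(\omega(E))B_T\rangle-s=O\big((\sqrt\nu+v)|\varpi|+|\varpi|^2\big)\|A\|_*.$$
By (4.4), the right side is $O(v\sqrt\nu\,\|A\|_*)$. Finally, $v\sqrt\nu=\sqrt\ell$. ∎

### 4.3. The anomalous mode: Proof of Proposition 3.6

Let $E\in\{E_1,E_2\}$ and $\omega_E=\omega(E)$. Lemma 4.1 gives $|\omega_i-\omega_E|\lesssim\alpha$ for both $i$, and $\rho(E)\sim\Im\omega_E\lesssim\alpha$. It also gives
$$|E_1-E_2|\le|\xi_1-\xi_2||\beta_+|\lesssim\alpha^3,\qquad N^{-1}\le\ell=v_1^2\nu_1\lesssim\alpha^4.$$
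It remains to bound $\sigma(E)$ and $\Gamma(A^E)$. Since $|\xi_1|\le\alpha$, (3.5) implies that, in operator norm,
$$\int(x-x_0)\,\mathsf w\,\mathrm dV=T\int\frac{V(\mathrm dx)}{(x-\omega_1)|x-\omega_2|^2}-\xi_1\int\mathsf w\,\mathrm dV=TY(\omega_E)+O(\alpha).\tag{4.8}$$

**The bound on $\Gamma$.** We evaluate $X,Y,L$ at $\omega_E$. By (3.7), $\langle XA^E\rangle=0$, so $\langle YA^E\rangle=\langle LA^E\rangle$. Moreover,
$$\|L-L^*\|_{\rm hs}\le\|Y-Y^*\|_{\rm hs}\lesssim\Im\omega_E\lesssim\alpha,\qquad|\langle L^*A^E\rangle|=\|L\|_{\rm hs}\|\mathcal R_E[A^E]\|_{\rm hs}.$$
As $\|L\|_{\rm hs}\lesssim1$, testing (4.8) against $A^E$ gives the claimed bound.

**The bound on $\sigma$.** The trace of the left side of (4.8) vanishes, so $|\langle Y(\omega_E)\rangle|\lesssim\alpha$. It therefore suffices to prove, for bounded $z\in\mathbb H$, that
$$\sigma(z)=(v/\rho)^3\langle Y(\omega)\rangle+O(\rho),\tag{4.9}$$
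and then to let $z\to E$.

Let $\mathcal S_T=\mathcal S-T\langle\cdot\rangle$ and $M=M_T(\omega)$. The derivative and the imaginary part of the Dyson equation for $M_T$ are
$$M^{-1}M_T'M^{-1}=I+\mathcal S_T[M_T'],\qquad M^{-1}X(M^*)^{-1}=I+\mathcal S_T[X].$$
Multiply the first equation by $X$ and the second by $M_T'$, take traces, and subtract. The self-energy terms cancel by symmetry. Using
$$X-M_T'=-2\mathrm ivY,\qquad M^{-1}-(M^*)^{-1}=-2\mathrm ivM^{-1}X(M^*)^{-1},$$
we find
$$\langle Y\rangle=\big\langle M_T'M^{-1}XM^{-1}X(M^*)^{-1}\big\rangle=\big\langle(XM^{-1})^3\big\rangle+O(v).$$

On the other hand, $(Q+\mathrm i)^{-1}=(\Im M)^{1/2}M^{-1}(\Im M)^{1/2}$ has norm $O(\rho)$. For real $q$,
$$(\operatorname{sign}q)|q+\mathrm i|^{-3}=(q+\mathrm i)^{-3}+O(|q+\mathrm i|^{-4}).$$
Hence $\rho^3\sigma=v^3\langle(XM^{-1})^3\rangle+O(\rho^4)$, which proves (4.9). ∎

**Remark 4.2 (Comparison of definitions).** In [10], $\mathcal R_E$ is obtained by normalising the boundary value of $\langle R^*\,\cdot\,\rangle R$. Here $R=\widetilde\beta\rho^{-1}M^\perp(z)$ with $\widetilde\beta\sim\nu+\rho^2+\rho|\sigma|$. For $z_1=z_2=z$ we have $Z\xi=T\langle Y\rangle$, so (4.7) and (4.9) give $|\beta_+|\sim\widetilde\beta$. Since $\omega'=1/\beta_+$, (3.6) shows that $R$ is $L$ times a scalar of modulus of order one. The two definitions therefore agree, also when $L(\omega_E)=0$.

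## 5. A single interpolation: Proof of Theorem 3.5

### 5.1. The path and the Lyapunov function

Normalise $\|A\|_{\rm hs}=1$, so that $1\le\|A\|_*\lesssim N^{1/4}$. For $t\in[0,T]$, put
$$H_t=D+\sqrt{1-t/c_0}\,W+\sqrt{t/c_0}\,W'.$$
Then $H_0=H$ and $\operatorname{Cov}H_t=\operatorname{Cov}W-t\operatorname{Cov}W^{\rm G}$. The Dyson equation of $H_t$ is solved by $\widetilde M_t$.

The matrix $H_t$ satisfies Assumptions 2.1–2.4 uniformly in $t$. Indeed, it is full with constant $c_{\rm full}/2$. Its second cumulants differ from those of $W$ by a bounded multiple of those of $W^{\rm G}$. Its higher cumulants are those of $W$, multiplied by factors in $[0,1]$. Its dependency sets are those of $W$, because uncorrelated coordinates of $W'$ are independent. Finally, $\widetilde M_t$ is bounded by the choice of $T$, and it decays at infinity by Proposition 3.1(i).

Let $z_{i,t}=z_i+t\,m(z_i)$ and $\eta_{i,t}=\Im z_{i,t}$, so that $z_{i,T}=\omega_i$. We consider the following functions of $t$ and of a Hermitian matrix $H$:
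$$G_i=(H-z_{i,t})^{-1},\qquad K_\pm=G_1B_tG_2^\pm,\qquad P_\pm=\langle K_\pm\rangle-s,$$
$$\Psi=\langle\Im G_1B_t\,\Im G_2B_t\rangle=\eta_{1,t}\eta_{2,t}\|K_\pm\|_{\rm hs}^2.$$
The last equality is the Ward identity $G_iG_i^*=\Im G_i/\eta_{i,t}$.

Define
$$\beta_\pm(t)=\Big(1-\frac tT\Big)\beta_\pm+\frac tT,\qquad\theta_\pm(t)=|\beta_\pm(t)|^2\int_0^t\frac{\mathrm dr}{|\beta_\pm(r)|^2}.$$
We have $z_{1,t}-z_{2,t}^\pm=(\omega_1-\omega_2^\pm)\beta_\pm(t)$ and $\dot\beta_\pm=m_T[\omega_1,\omega_2^\pm]$. Together with (3.3), this gives
$$m_t[z_{1,t},z_{2,t}^\pm]=\frac{\dot\beta_\pm}{\beta_\pm(t)},\qquad\dot\theta_\pm=1+2\theta_\pm\Re\frac{\dot\beta_\pm}{\beta_\pm(t)}.\tag{5.1}$$
Our Lyapunov function is
$$\Lambda=\Lambda_t(H)=\Psi+\theta_+|P_+|^2+\theta_-|P_-|^2.$$
Since $\theta_\pm(0)=0$, the quantity in Theorem 3.5 is $\Lambda_0(H_0)$.

Errors will be measured by
$$\delta=(N\ell)^{-1/2}=N^{-\epsilon/2},\qquad\Xi=\Xi_t=\frac1{t+\min\{\nu_1,\nu_2\}}\ge\frac12.$$
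Since $\eta_{i,t}\sim v_i(\nu_i+t)$ and $\nu_i=\ell/v_i^2\gtrsim\ell$, we have
$$\frac{v_i}{\eta_{i,t}}\lesssim\Xi,\qquad\frac1{N\eta_{i,t}^2}\lesssim\delta^2\Xi,\qquad\frac\Xi N\lesssim\delta^2,\qquad\int_0^T\Xi_t\,\mathrm dt\lesssim\log N.\tag{5.2}$$

Put $\nu_0=\sqrt{\nu_1\nu_2}=\ell/(v_1v_2)$. By Lemma 4.1, $\Re\beta_\pm\ge\nu_0$ and $|\beta_\pm|\le2$. Hence $|\beta_\pm(t)|\sim|\beta_\pm|+t$, and
$$\theta_\pm(t)\sim t\Big(1+\frac t{|\beta_\pm|}\Big)\le\frac{(\nu_0+t)^2}{\nu_0}\le\frac{(\nu_1+t)(\nu_2+t)}{\nu_0}.$$
It follows that
$$\frac{\theta_\pm(t)}{N\eta_{1,t}\eta_{2,t}}\lesssim\delta^2,\qquad\theta_\pm(T)\lesssim\frac1{|\beta_\pm|}\le\frac{v_1v_2}\ell.\tag{5.3}$$

Finally, let $\partial_{\rm G}$ be the derivative in the direction of an independent copy of $W^{\rm G}$, and let $\mathbb E_{\rm G}$ be the expectation over this copy. Set
$$\mathscr D=\tfrac12\mathbb E_{\rm G}\partial_{\rm G}^2-\partial_t.$$

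### 5.2. The Gronwall argument

The following three lemmas hold uniformly in $t\in[0,T]$ and for each fixed integer $p\ge2$. All functions are evaluated at $H=H_t$, unless stated otherwise.

**Lemma 5.1 (Single-resolvent input).** *With $\Delta_i=\langle G_i\rangle-m(z_i)$,*
$$\max_{a,b}|(G_i)_{ab}|\prec1,\qquad\max_a\|G_i\mathbf e_a\|^2\prec\Xi,\qquad|\Delta_i|\prec\frac1{N\eta_{i,t}},\qquad\Big|\langle G_1G_2^\pm\rangle-\frac{\dot\beta_\pm}{\beta_\pm(t)}\Big|\prec\delta^2\Xi.$$
*At the end of the path, $\Lambda_T(H_T)\prec v_1v_2\|A\|_*^2$.*

**Lemma 5.2 (Derivatives).**

*(a) We have $\sum_\tau|\widehat\partial_\tau\Psi|^2\prec\delta^2\Xi\Psi^2$ and $\theta_\pm\sum_\tau|\widehat\partial_\tau P_\pm|^2\prec\delta^2\Xi\Psi$.*

*(b) For each fixed $l\ge3$, we have $\sum_{\boldsymbol\tau\in([N]^2)^l}|\kappa(\boldsymbol\tau)|\,|\widehat\partial_{\boldsymbol\tau}\Lambda^p|\prec\delta\,\Xi\,\Lambda^p$.*

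*(c) At any Hermitian $H$ for which the entries of $G_1,G_2$ are $O_\prec(1)$, each derivative of $\Lambda^p$ of fixed order is $O_\prec(N^{Cp})$. The constant $C$ does not depend on the order.*

**Lemma 5.3 (Drift).** *The positive part of $\mathscr D\Lambda^p$ is $O_\prec(\delta^2\Xi\Lambda^p)$.*

*Proof of Theorem 3.5.* Differentiate $\mathbb E\Lambda_t(H_t)^p$ in $t\in(0,T]$. Apply Gaussian integration by parts to $W'$, and Proposition 3.3 to $W$ conditionally on $W'$. The second-order terms carry the covariance
$$\frac{\operatorname{Cov}W'-\operatorname{Cov}W}{2c_0}=-\frac12\operatorname{Cov}W^{\rm G}.$$
Therefore
$$-\frac{\mathrm d}{\mathrm dt}\mathbb E\Lambda^p\le\mathbb E\,\mathscr D\Lambda^p+C\sum_{l=3}^{n_0}\sum_{\boldsymbol\tau}|\kappa(\boldsymbol\tau)|\,\mathbb E|\widehat\partial_{\boldsymbol\tau}\Lambda^p|+CN^{2-\mu_0n_0}(\mathbb E\,\Omega^2)^{1/2}.$$
Since $\|G_i\|\lesssim N$, each quantity here is deterministically bounded by a power of $N$. The exceptional events in the bounds $\prec$ thus contribute negligibly.

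The matrices entering $\Omega$ differ from $H_t$ by a matrix whose entries have absolute sum $O_\prec(N^{-\mu_0})$. By the resolvent identity and Lemma 5.1, their resolvents still have entries $O_\prec(1)$. Lemma 5.2(c) then makes the last term at most $N^{-2p}$, if $n_0$ is large enough. Lemmas 5.2(b) and 5.3 now give, for large $N$,
$$-\frac{\mathrm d}{\mathrm dt}\mathbb E\Lambda^p\le N^{\epsilon/4}\delta\,\Xi_t\,\mathbb E\Lambda^p+2N^{-2p}.$$

By (5.2), the integral of $N^{\epsilon/4}\delta\,\Xi_t$ over $[0,T]$ tends to zero. Gronwall's lemma yields
$$\mathbb E\Lambda_0(H_0)^p\le2\,\mathbb E\Lambda_T(H_T)^p+4N^{-2p}.$$
Note that $v_1v_2\|A\|_*^2\ge\ell\ge N^{-1}$. The last claim of Lemma 5.1 and Markov's inequality, with $p$ arbitrary, finish the proof. ∎

### 5.3. Single-resolvent input: Proof of Lemma 5.1

**Replacing $\widetilde M_t$ by $M_t$.** We claim that
$$\|\widetilde M_t(w)-M_t(w)\|\lesssim\frac{\|\Im M_t(w)\|}{N\Im w}\qquad\text{for }\Im w\ge C/N.\tag{5.4}$$
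In the complex case the two solutions coincide. In the real case, uniqueness gives $M_t(w)=\widetilde M_t(w+\frac tNM_t(w)^{\mathsf t})$. For a unit vector $\mathbf x$, the holomorphic function
$$f(\zeta)=\big\langle\mathbf x,\widetilde M_t\big(w+\zeta M_t(w)^{\mathsf t}\big)\mathbf x\big\rangle$$
maps a disc of radius $r\sim\Im w$ about zero into $\mathbb H$. By the Schwarz–Pick lemma, $|f(0)-f(t/N)|\le4t(Nr)^{-1}\Im f(t/N)$. This proves (5.4).

**Bounds along the path.** Consider the disc $|w-z_{i,t}|\le\eta_{i,t}/2$. On it, (3.3) and Harnack's inequality give $\Im m_t(w)\sim v_i$, so $\|\Im M_t(w)\|\lesssim v_i$. Also $Nv_i\Im w\gtrsim N\ell=N^\epsilon$. By (5.4), the density of $H_t$ at $w$ is of order $v_i$ as well.

Proposition 3.2 therefore applies to $H_t$ on this disc. By (5.4), we may replace $\widetilde M_t$ by $M_t$:
$$\max_{a,b}|(G(w)-M_t(w))_{ab}|\prec\delta v_i,\qquad|\langle G(w)\rangle-m_t(w)|\prec\frac1{N\eta_{i,t}}.$$
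The first three bounds follow, since $\|G_i\mathbf e_a\|^2=(\Im G_i)_{aa}/\eta_{i,t}$.

For the fourth bound, suppose $f$ is holomorphic near two closed discs with centres $w_1,w_2$ and radii $r_1,r_2$, and that $|f|\le f_i$ on the $i$-th circle. Cauchy's formula on the boundary of their union gives
$$|f[w_1,w_2]|\lesssim f_1/r_2+f_2/r_1.\tag{5.5}$$
Apply this to $f=\langle G\rangle-m_t$, with centres $z_{1,t},z_{2,t}^\pm$ and radii $\eta_{i,t}/2$. The local law holds simultaneously on the circles by a net argument. The result is $O_\prec(1/(N\eta_{1,t}\eta_{2,t}))$. Now use (5.1) and (5.2).

**The end of the path.** At $t=T$, the density of $H_T$ at $\omega_i$ is of order $v_i=\Im\omega_i$. By (3.1) and rigidity, $\omega_i$ is at distance $\gtrsim1$ from the support of this density and, with very high probability, from the spectrum of $H_T$. Thus $\|\Im G_i\|\lesssim v_i$, and
$$\Psi\lesssim v_1v_2\|B_T\|_{\rm hs}^2\lesssim v_1v_2\|A\|_*^2.$$

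On discs of small constant radius about $\omega_i^\pm$, we have $|\langle(G(w)-M_T(w))B_T\rangle|\prec\|A\|_*/N$. For $|\Im w|\ge C/N$ this follows from Proposition 3.2 and (5.4), because $\|\Im M_T(w)\|\lesssim|\Im w|$ there. For the remaining $w$ it follows from the Lipschitz continuity of $G$ and $M_T$ on these discs. By (5.5),
$$P_\pm=\langle M_T[\omega_1,\omega_2^\pm]B_T\rangle-s+O_\prec(\|A\|_*/N).$$
Combining this with (3.9) and (5.3) gives $\theta_\pm(T)|P_\pm|^2\prec v_1v_2\|A\|_*^2$. ∎

### 5.4. Higher cumulants: Proof of Lemma 5.2

We may assume $B_t\ne0$, since otherwise all derivatives vanish. Fix a sign, and write $K,P,\theta,G_2$ for $K_\pm,P_\pm,\theta_\pm,G_2^\pm$. Let $|K|=(\operatorname{Tr}KK^*)^{1/2}$, so that $\Psi=\eta_{1,t}\eta_{2,t}|K|^2/N$.

**Structure of the derivatives.** We have $\partial_\tau G_i=-G_iE^\tau G_i$ and $\partial_\tau K=-G_1E^\tau K-KE^\tau G_2$. By induction, a derivative $\partial_{\boldsymbol\tau}K$ of order $l\ge1$ is a sum of $O(1)$ terms. Each term is a product of entries of $G_1,G_2$, hence $O_\prec(1)$, times one of the matrices
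$$G_1\mathbf e_a\mathbf e_b^*K,\qquad K\mathbf e_b\mathbf e_a^*G_2,\qquad K_{bb'}\,G_1\mathbf e_a\mathbf e_{a'}^*G_2.\tag{5.6}$$
The indices occupy distinct positions among the $2l$ indices of $\boldsymbol\tau$. The third type occurs only for $l\ge2$.

The matrices (5.6) and the coefficients of $\Lambda$ are bounded by $N^C$, with $C$ independent of $l$. Since $\Lambda^p$ has degree $2p$ in $K_\pm$ and their adjoints, this proves (c).

**One factor.** Define the weights
$$q_a=\frac{\|K\mathbf e_a\|+\|K^*\mathbf e_a\|}{|K|},\qquad g_a=\delta+\frac{\|K^*G_1\mathbf e_a\|+\|KG_2^*\mathbf e_a\|}{\sqrt\Xi\,|K|}.$$
By Lemma 5.1, $\|G_i\|\le1/\eta_{i,t}$ and (5.2),
$$\|q\|_\infty\le\|q\|_2\le2,\qquad\|g\|_\infty\prec1,\qquad\|g\|_2\lesssim\delta\sqrt N.$$

Let $U$ be one of the matrices (5.6), and put $l'=\min\{l,2\}$. The Cauchy–Schwarz inequality and $\|G_i\mathbf e_a\|=\|G_i^*\mathbf e_a\|\prec\sqrt\Xi$ give
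$$|U|+|\operatorname{Tr}U|\prec\Xi^{l'/2}q_b\,|K|,\qquad|\operatorname{Tr}K^*U|\prec\Xi^{l'/2}g_aq_b\,|K|^2.\tag{5.7}$$
For example, for the third type,
$$|\operatorname{Tr}K^*U|=|K_{bb'}|\,|\mathbf e_{a'}^*G_2K^*G_1\mathbf e_a|\le q_b|K|\,\|G_2^*\mathbf e_{a'}\|\,\|K^*G_1\mathbf e_a\|.$$

Let $\Phi_{\boldsymbol\tau}$ denote either $|\widehat\partial_{\boldsymbol\tau}\Psi|/\Psi$ or $\sqrt{\theta/\Psi}\,|\widehat\partial_{\boldsymbol\tau}P|$. We claim that
$$\Phi_{\boldsymbol\tau}\prec N^{-l/2}\sum_{a,b}\Big(\Xi^{l'/2}g_aq_b+\mathbf 1_{l\ge2}\,\Xi^{l/2}q_aq_b\Big),\tag{5.8}$$
where $a,b$ run over pairs of indices in distinct positions of $\boldsymbol\tau$.

For $\Psi$, apply the Leibniz rule to $\operatorname{Tr}K^*K$. If all derivatives fall on one factor, the second bound in (5.7) gives the first term. Otherwise the first bound in (5.7), used twice, gives the second term. For $P$, we have $\Phi_{\boldsymbol\tau}\lesssim\delta|\widehat\partial_{\boldsymbol\tau}\operatorname{Tr}K|/|K|$ by (5.3). The claim then follows from (5.7) and $\delta\le g_a$.

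We draw two consequences from (5.8) and $\Xi/N\lesssim\delta^2$. First, for every $l\ge1$,
$$\Phi_{\boldsymbol\tau}\prec\sum_{i=1}^lf(\tau_i),\qquad\text{where}\quad\|f\|_\infty\prec\delta,\quad\|f\|_2\lesssim\delta\sqrt\Xi.\tag{5.9}$$
For $l=1$, take $f(a,b)=\sqrt{\Xi/N}\,(g_aq_b+q_ag_b)$. For $l\ge2$, take $f(a,b)=(\Xi/N)(q_a+q_b)$. The case $l=1$ proves (a).

Second, (3.2) gives $\sum_{\boldsymbol\tau}|\kappa(\boldsymbol\tau)|g_aq_b\lesssim N\|g\|_2\|q\|_2$, and likewise with $q$ in place of $g$. If $a$ and $b$ lie in different pairs $\tau_i$, each contributes a factor $\sqrt N$ from its free partner. If they lie in the same pair, we use the constant function, of norm $N$, for a second pair. Hence, for $l\ge3$,
$$\sum_{\boldsymbol\tau}|\kappa(\boldsymbol\tau)|\Phi_{\boldsymbol\tau}\prec N^{-l/2}\big(\delta\,\Xi N^{3/2}+\Xi^{l/2}N\big)\lesssim\delta\,\Xi.\tag{5.10}$$

**Products.** Recall that $\Psi\le\Lambda$ and $\theta_\pm|P_\pm|^2\le\Lambda$. By the Leibniz rule, $|\widehat\partial_{\boldsymbol\tau}\Lambda^p|/\Lambda^p$ is bounded by a sum of $O(1)$ products $\Phi_{\boldsymbol\tau^{(1)}}\cdots\Phi_{\boldsymbol\tau^{(r)}}$, where the $\boldsymbol\tau^{(i)}$ partition $\boldsymbol\tau$.

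If $r=1$, use (5.10). If $r\ge2$, use (5.9), with the $\ell^2$ bound for two factors and the supremum bound for the others. Then (3.2) bounds the sum against $|\kappa|$ by $O_\prec(\delta^2\Xi)$. This proves (b). ∎

### 5.5. The drift: Proof of Lemma 5.3

We use the product rule
$$\mathscr D(F_1F_2)=(\mathscr DF_1)F_2+F_1\mathscr DF_2+\mathbb E_{\rm G}(\partial_{\rm G}F_1)(\partial_{\rm G}F_2).$$
In the real case $G_i^{\mathsf t}=G_i$. Therefore, in both symmetry classes,
$$\mathscr DG_i=\Delta_iG_i^2+\chi G_i^3/N,\qquad\mathscr DB_t=-s.$$

**The drift of $\Psi$.** By Lemma 5.1, (5.2) and the Ward identity,
$$|\mathscr D\Im G_i|\le\Big(\frac{|\Delta_i|}{\eta_{i,t}}+\frac1{N\eta_{i,t}^2}\Big)\Im G_i\le O_\prec(\delta^2\Xi)\,\Im G_i$$
as functions of $H$. The terms of $\mathscr D\Psi$ that contain $\mathscr D\Im G_i$ are thus $O_\prec(\delta^2\Xi\Psi)$.

For the other terms, write $\Im G_i=(2\mathrm i)^{-1}\sum_{\mathfrak s=\pm}\mathfrak s\,G_i^{\mathfrak s}$ and $p_{\mathfrak s_1\mathfrak s_2}=\langle G_1^{\mathfrak s_1}G_2^{\mathfrak s_2}B_t\rangle$. The resolvents commute, so
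$$\mathbb E_{\rm G}\big\langle(\partial_{\rm G}G_1^{\mathfrak s_1})B_t(\partial_{\rm G}G_2^{\mathfrak s_2})B_t\big\rangle=p_{\mathfrak s_1\mathfrak s_2}^2+\frac\chi N\big\langle(G_1^{\mathfrak s_1}B_tG_2^{\mathfrak s_2})^{\mathsf t}\,G_2^{\mathfrak s_2}B_tG_1^{\mathfrak s_1}\big\rangle.$$
The last term is at most $\Psi/(N\eta_{1,t}\eta_{2,t})\lesssim\delta^2\Xi\Psi$ in modulus. Adding the two terms with $\mathscr DB_t$, and using $\sum\mathfrak s_1\mathfrak s_2=0$, we complete the square:
$$-\frac14\sum_{\mathfrak s_1,\mathfrak s_2}\mathfrak s_1\mathfrak s_2\big(p_{\mathfrak s_1\mathfrak s_2}^2-2s\,p_{\mathfrak s_1\mathfrak s_2}\big)=-\frac14\sum_{\mathfrak s_1,\mathfrak s_2}\mathfrak s_1\mathfrak s_2(p_{\mathfrak s_1\mathfrak s_2}-s)^2.$$
Since $B_t$ is Hermitian and $s$ is real, this gives
$$\mathscr D\Psi=\tfrac12\Re(P_-^2-P_+^2)+O_\prec(\delta^2\Xi\Psi).\tag{5.11}$$

**The drift of $P_\pm$.** We drop the sign as in Section 5.4, replacing $\Delta_2$ by its conjugate when the sign is negative. The same rules give $\mathscr DP=\langle G_1G_2\rangle P+\mathcal E$, where
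$$\mathcal E=\big\langle(\Delta_1G_1+\Delta_2G_2)K\big\rangle+\frac\chi N\big\langle(G_1^2+G_2^2)K+G_2G_1K^{\mathsf t}\big\rangle.$$
By Lemma 5.1, $\|G_i\|_{\rm hs}\prec\sqrt\Xi$. By (5.3), $\sqrt\theta\,\|K\|_{\rm hs}\lesssim\delta\sqrt{N\Psi}$. Using also (5.2),
$$\sqrt\theta\,|\mathcal E|\prec\frac{\sqrt\Xi}{N\min_i\eta_{i,t}}\,\delta\sqrt{N\Psi}\lesssim\delta^2\Xi\sqrt\Psi.$$

For any function $F$, we have $\mathbb E_{\rm G}|\partial_{\rm G}F|^2\lesssim\sum_\tau|\widehat\partial_\tau F|^2$. Thus (5.1), Lemma 5.1 and Lemma 5.2(a) yield
$$\begin{aligned}\mathscr D(\theta|P|^2)&=-|P|^2+2\theta|P|^2\,\Re\Big(\langle G_1G_2\rangle-\frac{\dot\beta}{\beta(t)}\Big)+2\theta\,\Re(\bar P\mathcal E)+\theta\,\mathbb E_{\rm G}|\partial_{\rm G}P|^2\\&=-|P|^2+O_\prec(\delta^2\Xi\Lambda).\end{aligned}\tag{5.12}$$

**Conclusion.** The terms $-|P_\pm|^2$ in (5.12) dominate the main term of (5.11). Hence $\mathscr D\Lambda\le O_\prec(\delta^2\Xi\Lambda)$. By Lemma 5.2(a), $\mathbb E_{\rm G}(\partial_{\rm G}\Lambda)^2\prec\delta^2\Xi\Lambda^2$. The lemma now follows from
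$$\mathscr D\Lambda^p=p\Lambda^{p-1}\mathscr D\Lambda+\tbinom p2\Lambda^{p-2}\,\mathbb E_{\rm G}(\partial_{\rm G}\Lambda)^2.\qquad∎$$
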